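\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\RBZ}{R_{\mathrm{BZ}}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Explicit Asymptotically Good Shortened Cyclic Codes with Application to Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic redundancy check protects a word by making it a multiple of a fixed generator polynomial. Polynomials which give positive rate and linear minimum distance have been known to exist since 1969, but the known explicit ones guarantee only sublinear distance. This paper constructs such polynomials in deterministic polynomial time, over every fixed finite field and for every large length. First, a codeword is split into interleaved streams, and the roots of the generator polynomial are chosen as bands of consecutive rows of a Vandermonde matrix acting across the streams. The resulting shortened cyclic codes approach the Blokh--Zyablov bound at every rate. A variant is obtained from a cyclic code which is longer by only a polylogarithmic factor. Second, a polynomial-time algorithm is given which decodes up to half the designed distance. Finally, the construction is applied to achieve the capacity of the $q$-ary symmetric channel and to obtain shift registers with highly independent outputs.
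\end{abstract}

\begin{IEEEkeywords}
Blokh--Zyablov bound, cyclic redundancy check, explicit construction, shortened cyclic codes
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\emph{Cyclic redundancy checks} (CRCs, see \cite{PB61}) are the standard means of detecting errors in communication and storage. The sender appends check symbols such that the transmitted word, read as a polynomial of degree less than $n$, is a multiple of a fixed \emph{generator polynomial} $g(D)$. The set of these multiples is called a \emph{polynomial code} or \emph{shortened cyclic code}. Such codes are also used to correct errors, see e.g.\ \cite{AMD21}.

The minimum distance of the code depends on $g(D)$. In practice, good polynomials are found by computer search \cite{KC04,BK19}, at a cost which is exponential in their degree. Kasami showed by an averaging argument that shortened cyclic codes meet the Gilbert--Varshamov bound \cite{Kas69}, see also \cite{PW72}. His argument gives no efficient way to find the polynomial.

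The explicit polynomials known so far come from cyclic codes. At a fixed rate, BCH codes have distance of order $n/\log n$ \cite{LW67,Ber72}. Berlekamp and Justesen reached the order $n/\sqrt{\log n}$ for suitable lengths and rates below $1/2$ \cite{BJ74}. Explicit codes of positive rate and linear distance do exist \cite{Jus72,BZ74}, but they are not generated by a single polynomial. To the best of our knowledge, it has remained open whether an asymptotically good family of shortened cyclic codes can be constructed in deterministic polynomial time, over any fixed field and at any positive rate.

In this paper, we solve this problem. For every fixed $q$ and $\varepsilon>0$, every large $n$ and every $d\le(1-1/q)n$, we construct a polynomial code over $\Fq$ of length $n$, distance at least $d$ and rate at least $\RBZ(d/n)-\varepsilon$, where $\RBZ$ is the \emph{Blokh--Zyablov bound} (Theorem~\ref{thm:main}). Thus, the single generator polynomial costs nothing compared to multilevel concatenation. For example, a binary CRC with $n/2$ check bits attains distance $0.04\,n$.

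Our construction resembles the design of \emph{partial unit memory} codes by Wachter-Zeh, Stinner and Sidorenko \cite{WSS14}, which builds on \cite{DS95}. They cut one Moore matrix into bands of consecutive rows and attach the bands to different delays of a convolutional encoder. Whenever some contributions are known, the remaining part lies in a smaller code of optimal distance. Their decoder lets block decoders propose a few candidates and selects among them by a metric. A polynomial code is a terminated convolutional code with only one output, so it has no such blocks. We create blocks by regrouping the word into $N\approx n/\log n$ streams. We then attach bands of a Vandermonde matrix to different \emph{irreducible polynomials in the delay} instead of different powers of the delay. This keeps the code closed under shifts.

Several other ingredients are known. The concatenated structure of cyclic codes was studied in \cite{BJ74,Jen85}, and Jensen \cite{Jen92} used constacyclic outer codes, which is the algebra behind Lemma~\ref{lem:bands}. The multilevel distance bound and its decoding are due to Blokh and Zyablov \cite{BZ74,BZ82} and Forney \cite{For66}. The averaging in Lemma~\ref{lem:good} follows Kasami. In the cyclic constructions, the inner codes are themselves cyclic, and no good ones are known. Our contribution is to cut the streams off at logarithmic length, far below their period. We show that the polynomials which admit Reed--Solomon outer codes are then numerous enough to contain a whole chain of nearly optimal inner codes. We do not settle whether unshortened cyclic codes are asymptotically good \cite{MW06}, and we do not reach the Gilbert--Varshamov bound.

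The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:streams} describes polynomial codes by streams. Section~\ref{sec:constr} gives the constructions and their distances. Section~\ref{sec:dec} presents the decoding algorithm. Sections~\ref{sec:qsc} and~\ref{sec:lfsr} treat symmetric channels and shift registers, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Throughout, $q$ is a fixed prime power, and constants may depend on $q$. We write $[a,b]$ for the set of integers from $a$ to $b$. A word is identified with its polynomial, and $\wt$ denotes the number of nonzero coefficients. Let
\[
H_q(\theta)=\theta\log_q(q-1)-\theta\log_q\theta-(1-\theta)\log_q(1-\theta),
\]
and let $H_q^{-1}$ be the inverse of $H_q$ on $0\le\theta\le1-1/q$. For such $\theta$, we use the standard bound
\begin{equation}\label{eq:ball}
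\sum_{0\le u\le\theta L}\binom{L}{u}(q-1)^u\le q^{LH_q(\theta)}.
\end{equation}

\subsection{Polynomial Codes}
\begin{definition}[Polynomial Code]
For a nonzero $g\in\Fq[D]$, let
\[
\Pc(n,g)=\{c\in\Fq[D]:\ \deg c<n,\ g\mid c\}.
\]
\end{definition}
If $\deg g\le n$, this code has dimension $n-\deg g$. If $g(0)\neq0$, then $g$ divides $D^{n'}-1$ for some $n'\ge n$. In this case, $\Pc(n,g)$ arises from the cyclic code $\Pc(n',g)$ by shortening its last $n'-n$ positions. We call $\Pc(n',g)$ a \emph{parent code}.

\subsection{Reed--Solomon Codes and the Blokh--Zyablov Bound}
Let $\F$ be a finite field with an element $\zeta$ of order $N$. For $h\in[0,N]$, the first $h$ rows of the Vandermonde matrix $(\zeta^{ij})$ define the Reed--Solomon code
\[
\RS_h=\Big\{\vv\in\F^N:\ \sum_{j=0}^{N-1}\zeta^{ij}v_j=0,\ \forall i\in[0,h-1]\Big\}.
\]
We have $\RS_N=\{\mathbf 0\}$. For $h<N$, the minimum distance is $h+1$, and $t$ errors and $\varrho$ erasures can be corrected in polynomial time if
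\begin{equation}\label{eq:ee}
2t+\varrho\le h,
\end{equation}
see e.g.\ \cite{PW72}.

\begin{definition}[Blokh--Zyablov Bound \cite{BZ82}]
For $0<\delta\le1-1/q$, let
\[
\RBZ(\delta)=1-H_q(\delta)-\delta\int_{H_q(\delta)}^1\frac{dy}{H_q^{-1}(y)}.
\]
\end{definition}
With the nonincreasing function $f_\delta(y)=\min\{1,\delta/H_q^{-1}(y)\}$, where $f_\delta(0)=1$, this reads
\begin{equation}\label{eq:bz}
1-\RBZ(\delta)=\int_0^1f_\delta(y)\,dy.
\end{equation}
Hence, $\RBZ$ is nonincreasing, is positive for $\delta<1-1/q$, and tends to $1$ as $\delta\to0$.

\section{Stream Description of Polynomial Codes}\label{sec:streams}
In this section, we show how the roots of a generator polynomial can be chosen as rows of a Vandermonde matrix. Let $\F=\F_{q^r}$, let $N$ divide $q^r-1$, and let $\zeta\in\F$ have order $N$.

\subsection{Streams and Admissible Polynomials}
\begin{definition}[Streams]
The streams of $c\in\Fq[D]$ are the unique polynomials $c_0,\dots,c_{N-1}\in\Fq[x]$ with
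\[
c(D)=\sum_{j=0}^{N-1}D^jc_j(D^N).
\]
\end{definition}
Clearly, $\wt(c)=\sum_j\wt(c_j)$. If $\deg c<NL$, then every stream has degree less than $L$.

\begin{definition}[Admissible Polynomial]
A monic irreducible $\varphi\in\Fq[x]$ of degree $r$ is admissible if it has a root $\xi=\beta^N$ with $\beta\in\F\setminus\{0\}$. The set of admissible polynomials is denoted by $\Phi$.
\end{definition}
For each $\varphi\in\Phi$, we fix one such $\beta$. We denote the minimal polynomial of $\beta\zeta^i$ over $\Fq$ by $\mu_{\varphi,i}(D)$, and we put
\[
\vv_\varphi(c)=\big(\beta^jc_j(\xi)\big)_{j\in[0,N-1]}\in\F^N.
\]
The $j$-th entry of $\vv_\varphi(c)$ is zero if and only if $\varphi\mid c_j$.

\begin{lemma}[Roots as Bands of Rows]\label{lem:bands}
The polynomials $\mu_{\varphi,i}$, for $\varphi\in\Phi$ and $i\in[0,N-1]$, are pairwise distinct and have degree $r$. For $h\in[0,N]$,
\[
\prod_{i=0}^{h-1}\mu_{\varphi,i}\ \Big|\ c\quad\Longleftrightarrow\quad\vv_\varphi(c)\in\RS_h.
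\]
\end{lemma}
\begin{IEEEproof}
The element $(\beta\zeta^i)^N=\xi$ generates $\F$ over $\Fq$, and so does $\beta\zeta^i$. Hence, $\mu_{\varphi,i}$ has degree $r$. The $N$-th power of any root of $\mu_{\varphi,i}$ is a root of $\varphi$, so $\mu_{\varphi,i}$ determines $\varphi$. If $\mu_{\varphi,i}=\mu_{\varphi,i'}$, then $(\beta\zeta^i)^{q^e}=\beta\zeta^{i'}$ for some $e\in[0,r-1]$. Taking $N$-th powers gives $\xi^{q^e}=\xi$, thus $e=0$ and $i=i'$. The equivalence now follows from
\[
c(\beta\zeta^i)=\sum_{j=0}^{N-1}\zeta^{ij}\beta^jc_j(\xi).
\]
\end{IEEEproof}

\subsection{Number of Admissible Polynomials}
If $r$ is a large multiple of $\log_qN$, then the exponent of $|\Phi|$ is close to that of the number of all polynomials of degree $r$.

\begin{lemma}[Lower Bound on $|\Phi|$]\label{lem:count}
Let $N=q^s-1$ and $r=sC$ with integers $s\ge2$ and $C\ge4$. Then $|\Phi|\ge q^{r-s}/(2r)$.
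\end{lemma}
\begin{IEEEproof}
There are $(q^r-1)/N\ge q^{r-s}$ nonzero $N$-th powers in $\F$. The proper subfields of $\F$ contain at most $\sum_{1\le e\le r/2}q^e\le2q^{r/2}$ elements. This is at most $q^{r-s}/2$, since $r/2-s\ge s\ge2$. Each remaining $N$-th power is a root of an admissible polynomial, and each such polynomial has $r$ roots.
\end{IEEEproof}

\section{Construction of Shortened Cyclic Codes}\label{sec:constr}
We first give the construction for arbitrary admissible polynomials (Section~\ref{sec:basic}). We then select these polynomials (Section~\ref{sec:inner}) and the remaining parameters (Section~\ref{sec:arb}). Section~\ref{sec:parent} gives a variant with a short parent code.

\subsection{Basic Code Construction}\label{sec:basic}
\begin{definition}[Banded Generator Polynomial]\label{def:g}
Let $\varphi_1,\dots,\varphi_B\in\Phi$ be distinct. Let $(B-1)r<L\le Br$ and $n\le NL$. For band heights $h_1,\dots,h_B\in[0,N]$, define
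\begin{equation}\label{eq:g}
g(D)=\prod_{b=1}^B\ \prod_{i=0}^{h_b-1}\mu_{\varphi_b,i}(D).
\end{equation}
\end{definition}
We write $\beta_b$, $\xi_b$ and $\vv_b(c)$ for the objects belonging to $\varphi_b$. By Lemma~\ref{lem:bands}, $g$ divides $D^{q^r-1}-1$ and has degree $r\sum_bh_b$. Moreover, $g\mid c$ holds if and only if $\vv_b(c)\in\RS_{h_b}$ for all $b$.

The \emph{inner codes} are the nested polynomial codes
\[
\Ic_a=\Pc(L,\varphi_1\cdots\varphi_a),\qquad a\in[0,B].
\]
Here, $\Ic_0=\Fq^L$ and $\Ic_B=\{0\}$. For $a<B$, the code $\Ic_a$ is nonzero, and $d_a$ denotes its minimum distance. Table~\ref{tab:codes} lists the codes involved.

\begin{table}[t]
\caption{Component codes of Definition~\ref{def:g} at level $b$.}
\label{tab:codes}
\centering
\begin{tabular}{lllll}
\toprule
Code & Field & Length & Dimension & Distance\\
\midrule
$\Ic_{b-1}$ & $\Fq$ & $L$ & $L-(b-1)r$ & $d_{b-1}$\\
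$\RS_{h_b}$, $h_b<N$ & $\F_{q^r}$ & $N$ & $N-h_b$ & $h_b+1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Designed Distance]\label{thm:dist}
Let $g$ be as in Definition~\ref{def:g}. Every nonzero $c\in\Pc(n,g)$ has weight at least
\begin{equation}\label{eq:dstar}
d^*=\min_{b:\,h_b<N}(h_b+1)\,d_{b-1}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Since $\Ic_B=\{0\}$, some $\varphi_b$ fails to divide some stream of $c$. Let $b$ be the smallest such index. Then all streams lie in $\Ic_{b-1}$, and $\vv_b(c)$ is a nonzero word of $\RS_{h_b}$. Hence, $h_b<N$, and at least $h_b+1$ streams are nonzero. Each of them has weight at least $d_{b-1}$.
\end{IEEEproof}

\begin{example}[A Small Banded Polynomial]
Let $q=2$, $N=3$, $r=6$, $B=2$, $L=12$ and $n=36$. The admissible polynomials are $\varphi_1=x^6+x^4+x^2+x+1$ and its reciprocal $\varphi_2$. Their roots have order $21>L$, so $d_1\ge3$. The heights $(h_1,h_2)=(3,1)$ give $g=\varphi_1(D^3)\,\mu_{\varphi_2,0}(D)$ of degree $24$. The first factor forces each of the three streams into $\Ic_1$. The second factor excludes words with exactly one nonzero stream. Thus, the distance is at least $6$.
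\end{example}

\subsection{Choice of the Inner Codes}\label{sec:inner}
In this subsection, $N=q^s-1$ and $r=sC$ with $s\ge2$ and $C\ge4$, and $\kappa=1-2/C$. Let $A_u(\Ic_a)$ denote the number of words of weight $u$ in $\Ic_a$.

\begin{definition}[Good Sequence]\label{def:good}
A sequence $(\varphi_1,\dots,\varphi_B)$ of distinct admissible polynomials is good if
\begin{equation}\label{eq:spec}
A_u(\Ic_a)\le\binom Lu(q-1)^u\,q^{-a\kappa r}
\end{equation}
for all $a\in[1,B-1]$ and $u\in[1,L]$.
\end{definition}

\begin{lemma}[Existence of a Good Sequence]\label{lem:good}
If $q^s\ge2rB^2L$, then a good sequence exists. It can be found, together with $d_0,\dots,d_{B-1}$, in time $q^{O(Br)}$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:count} and the assumption,
\[
\frac B{|\Phi|}\le2rB\,q^{s-r}\le\frac{q^{2s-r}}{BL}=\frac{q^{-\kappa r}}{BL}.
\]
In particular, $|\Phi|\ge B$. Choose a sequence of $B$ distinct elements of $\Phi$ uniformly at random. A nonzero polynomial $z$ of degree less than $L\le Br$ has $\nu<B$ admissible divisors. Let $a\in[1,B-1]$. If $\nu<a$, then $z\notin\Ic_a$. Otherwise,
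\[
\Pr[z\in\Ic_a]=\prod_{i=0}^{a-1}\frac{\nu-i}{|\Phi|-i}\le\Big(\frac B{|\Phi|}\Big)^a\le\frac{q^{-a\kappa r}}{BL}.
\]
By Markov's inequality, each condition \eqref{eq:spec} fails with probability at most $1/(BL)$. There are only $(B-1)L$ conditions, so a good sequence exists.

The field $\F$ and the set $\Phi$ can be constructed by exhaustive search in time $q^{O(r)}$. There are at most $q^{Br}$ sequences, and each is tested by listing the $q^L$ polynomials of degree less than $L$.
\end{IEEEproof}

\begin{corollary}[Inner Distances]\label{cor:inner}
For a good sequence,
\[
d_a>L\cdot H_q^{-1}(a\kappa/B),\qquad\forall a\in[0,B-1].
\]
\end{corollary}
\begin{IEEEproof}
For $a=0$, the right-hand side is zero. For $a\ge1$, sum \eqref{eq:spec} over $1\le u\le L\cdot H_q^{-1}(a\kappa/B)$. By \eqref{eq:ball}, in which the term $u=0$ is now missing, the sum is less than $q^{La\kappa/B}q^{-a\kappa r}\le1$. Hence, $\Ic_a$ has no nonzero word of such a weight.
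\end{IEEEproof}

\subsection{Construction for Arbitrary Length and Distance}\label{sec:arb}
Given $0<\varepsilon<1$ and a large $n$, put $B=K=\lceil8/\varepsilon\rceil$. Let $s$ be the largest integer with $(q^s-1)sK^2\le n$, and let
\begin{equation}\label{eq:par}
N=q^s-1,\quad C=\Big\lceil\frac n{NsK}\Big\rceil,\quad r=sC,\quad L=\Big\lceil\frac nN\Big\rceil.
\end{equation}

\begin{lemma}[Parameters]\label{lem:par}
If $n$ is sufficiently large in terms of $q$ and $\varepsilon$, then
\begin{enumerate}
\item $K\le C\le2(q+1)K$ and $1/\kappa\le1+4/K$,
\item $NBr\le(1+1/K)\,n$,
\item $(B-1)r<L\le Br$,
\item $s\ge2$ and $q^s\ge2rB^2L$,
\item $q^r=n^{O(K)}$ and $q^{Br}=n^{O(K^2)}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The choice of $s$ gives
\[
NsK^2\le n<(q^{s+1}-1)(s+1)K^2\le2(q+1)NsK^2.
\]
This proves the bounds on $C$. Further, $1/\kappa\le K/(K-2)\le1+4/K$, since $K\ge9$. Next, $n\le NsKC<n+NsK\le n+n/K$, and $NsKC=NBr$. This proves 2) and $L\le Br$. It also gives $L\ge n/N\ge rK^2/(K+1)>(K-1)r$, which proves 3). For fixed $K$, we have $s\to\infty$ as $n\to\infty$, while $r$ and $L$ are $O(s)$. This proves 4). Finally, 5) follows from 1) and $q^s\le n+1$.
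\end{IEEEproof}

\begin{theorem}[Explicit Codes on the Blokh--Zyablov Bound]\label{thm:main}
Fix $q$ and $0<\varepsilon<1$. There is a deterministic algorithm which, for every sufficiently large $n$ and every integer $1\le d\le(1-1/q)n$, computes in time $n^{O(1/\varepsilon^2)}$ a polynomial $g_d\in\Fq[D]$ such that
\begin{enumerate}
\item $\deg g_d\le\big(1-\RBZ(d/n)+\varepsilon\big)\,n$,
\item every nonzero word of $\Pc(n,g_d)$ has weight at least $d$,
\item $g_d$ divides $D^M-1$ for some $1\le M\le n^{O(1/\varepsilon)}$,
\item $g_d$ divides $g_{d'}$ whenever $d\le d'\le(1-1/q)n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Use the parameters \eqref{eq:par} and the first good sequence found by Lemma~\ref{lem:good}. This sequence does not depend on $d$. Let $g_d$ be the polynomial \eqref{eq:g} with
\begin{equation}\label{eq:heights}
h_b=\min\big\{N,\ \lceil d/d_{b-1}\rceil-1\big\}.
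\end{equation}
The running time and 3), with $M=q^r-1$, follow from Lemma~\ref{lem:par}. The heights are nondecreasing in $d$, which gives 4). If $h_b<N$, then $(h_b+1)d_{b-1}\ge d$. Thus, $d^*\ge d$, and Theorem~\ref{thm:dist} gives 2).

It remains to bound the degree. Let $\delta=d/n$, so that $d\le\delta NL$. By \eqref{eq:heights} and Corollary~\ref{cor:inner},
\[
h_{a+1}\le\min\{N,d/d_a\}\le Nf_\delta(a\kappa/B),\quad\forall a\in[0,B-1].
\]
Since $f_\delta$ is nonincreasing, for $a\ge1$ the value $f_\delta(a\kappa/B)$ is at most the mean of $f_\delta$ between $(a-1)\kappa/B$ and $a\kappa/B$. With $J=1-\RBZ(\delta)\le1$ and \eqref{eq:bz}, we obtain
\[
\frac1B\sum_{a=0}^{B-1}f_\delta(a\kappa/B)\le\frac1B+\frac J\kappa\le J+\frac5K.
\]
Therefore,
\[
\deg g_d=r\sum_bh_b\le NBr\Big(J+\frac5K\Big)\le\Big(J+\frac8K\Big)n,
\]
where the last step uses $NBr\le(1+1/K)n$. Since $8/K\le\varepsilon$, this proves 1).
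\end{IEEEproof}

By the properties of $\RBZ$, we obtain linear distance at every rate below $1$, and positive rate at every relative distance below $1-1/q$. For $q=2$, for instance, $\RBZ(0.04)>0.50$ and $\RBZ(0.01)>0.77$. By 4), the codes of one length form a nested chain. Thus, further check symbols can be added without discarding the earlier ones.

\subsection{Construction with a Short Parent Code}\label{sec:parent}
The parent codes in Theorem~\ref{thm:main} have polynomial length. At the cost of a smaller constant in the distance, they can be made almost as short as the code itself. For this purpose, we use Theorem~\ref{thm:main} on the streams.

\begin{theorem}[Polylogarithmic Shortening]\label{thm:parent}
For every $0<R<1$, there is a $\delta>0$ such that the following holds for infinitely many $n$. A polynomial $g\in\Fq[D]$ can be constructed in deterministic polynomial time such that $\Pc(n,g)$ has rate at least $R$, distance at least $\delta n$, and a parent code of length at most $n(\log n)^{O(1)}$. The constant in the exponent depends on $q$ and $R$.
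\end{theorem}
\begin{IEEEproof}
Fix an odd prime $\ell\nmid q$. Let $r_0$ be the order of $q$ modulo $\ell$, and let $\ell^{e_0}$ be the exact power of $\ell$ dividing $q^{r_0}-1$. By the lifting-the-exponent lemma, the exponent of $\ell$ in $q^{r_0m}-1$ is $e_0$ plus the exponent of $\ell$ in $m$. For a large integer $e$, put $r=r_0\ell^e$ and $P=\ell^{e_0+e}$. Then $q$ has order $r$ modulo $P$, the integer $N=(q^r-1)/P$ is coprime to $P$, and $r<P=O(r)$. Let $n=Nr$, so that $q^r=O(n)$.

Let $\beta\in\F_{q^r}$ have order $P$. Then $\xi=\beta^N$ also has order $P$ and hence degree $r$. Thus, its minimal polynomial $\varphi$ is admissible.

Choose $0<\delta_1<1-1/q$ with $1-\RBZ(\delta_1)\le(1-R)/4$. Apply Theorem~\ref{thm:main} with length $r$, distance $\lfloor\delta_1r\rfloor$ and $\varepsilon=(1-R)/4$. This gives a polynomial $\psi(x)$ of degree at most $(1-R)r/2$ which divides $x^M-1$ for some $M\le r^{O(1)}$. With $h=\lfloor(1-R)N/2\rfloor$, let
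\[
g=\operatorname{lcm}\Big(\psi(D^N),\ \prod_{i=0}^{h-1}\mu_{\varphi,i}(D)\Big).
\]
Then $\deg g\le N\deg\psi+rh\le(1-R)n$. Moreover, $g$ divides $D^{NPM}-1$, and $n\le NPM\le n(\log n)^{O(1)}$. All objects can be computed in time polynomial in $n$.

Let $c\in\Pc(n,g)$ be nonzero. Since $\psi(D^N)\mid c$, uniqueness of the streams shows that every stream lies in $\Pc(r,\psi)$. A nonzero stream has degree less than $r$ and is therefore not divisible by $\varphi$. So $\vv_\varphi(c)$ is a nonzero word of $\RS_h$. Hence,
\[
\wt(c)\ge(h+1)\lfloor\delta_1r\rfloor\ge(1-R)\,\delta_1n/4
\]
for large $r$.
\end{IEEEproof}

\section{Decoding of the Shortened Cyclic Codes}\label{sec:dec}
This section shows that the codes of Definition~\ref{def:g} can be decoded up to half their designed distance. We first describe the algorithm and then prove its correctness.

\subsection{Decoding Algorithm}
Let $y=c+e$ be received, where $c\in\Pc(n,g)$ and $\deg e<n$. The decoder determines $\vv_1(c),\dots,\vv_B(c)$ in this order. For each stream, it keeps the set $X_j$ of those polynomials of degree less than $L$ which agree with the values found so far. At level $b$, the set $X_j$ is a coset of $\Ic_{b-1}$, so the inner code becomes stronger from level to level.

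For $v\in\F$, define the metric
\begin{equation}\label{eq:metric}
m_j(v)=\min\big\{\wt(y_j-z):\ z\in X_j,\ \beta_b^jz(\xi_b)=v\big\},
\end{equation}
where the minimum of the empty set is $\infty$. As in \cite{WSS14,DS95}, a block decoder proposes a few candidates, and the metric decides between them. The candidates are produced by generalized minimum distance decoding \cite{For66}. Algorithm~\ref{alg:dec} summarizes the steps.

\begin{algorithm}[t]
\caption{$c\leftarrow\textsc{DecodeBanded}(y)$}
\label{alg:dec}
\DontPrintSemicolon
\KwIn{Received word $y$ with streams $y_0,\dots,y_{N-1}$}
$X_j\leftarrow\Fq^L$ for all $j$\;
\For{$b=1,\dots,B$}{
\eIf{$h_b=N$}{$\vv\leftarrow\mathbf 0$\;}{
\textbf{Step 1:} For all $j$, compute $m_j$ by \eqref{eq:metric}, a minimizer $\hat v_j$ of $m_j$, and $u_j=m_j(\hat v_j)$\;
\textbf{Step 2:} For each $\tau\in[0,L]$, erase all $\hat v_j$ with $u_j>\tau$, decode in $\RS_{h_b}$, and store the codeword if one is found\;
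\textbf{Step 3:} Let $\vv$ be a stored codeword with smallest $\sum_jm_j(v_j)$\;}
$X_j\leftarrow\{z\in X_j:\beta_b^jz(\xi_b)=v_j\}$ for all $j$\;}
\KwOut{The word whose $j$-th stream is the element of $X_j$}
\end{algorithm}

\subsection{Proof of Correctness}
Assume $2\wt(e)<d^*$. Consider a level $b$ with $h_b<N$, and suppose that all earlier levels were decoded correctly. Write $\vv=\vv_b(c)$, $\Delta=d_{b-1}$ and $w_j=\wt(e_j)$. Since $c_j\in X_j$,
\begin{equation}\label{eq:true}
u_j\le m_j(v_j)\le w_j.
\end{equation}
Two distinct elements of $X_j$ differ by a nonzero word of $\Ic_{b-1}$. The triangle inequality therefore gives
\begin{equation}\label{eq:tri}
m_j(v)+m_j(v')\ge\Delta\qquad\text{for }v\ne v'.
\end{equation}
Lemma~\ref{lem:cand} shows that $\vv$ is stored in Step~2, and Lemma~\ref{lem:sel} shows that it is selected in Step~3.

\begin{lemma}[Correct Word is a Candidate]\label{lem:cand}
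For some $\tau\in[0,L]$, the decoder in Step~2 returns $\vv$.
\end{lemma}
\begin{IEEEproof}
Draw a real number $\theta$ uniformly from $0\le\theta<\Delta/2$, and let $\tau=\lfloor\theta\rfloor$. Position $j$ is erased with probability $p_j=\min\{1,2u_j/\Delta\}$. Let $Z_j$ be its contribution to the left-hand side of \eqref{eq:ee}. That is, $Z_j=1$ for an erasure, $Z_j=2$ for an unerased wrong symbol, and $Z_j=0$ otherwise.

If $\hat v_j=v_j$, then $\mathbb E Z_j=p_j\le2w_j/\Delta$ by \eqref{eq:true}. Now let $\hat v_j\ne v_j$, so that $\mathbb E Z_j=2-p_j$. If $p_j=1$, then $w_j\ge u_j\ge\Delta/2$. If $p_j<1$, then $2-p_j=2(\Delta-u_j)/\Delta$, and $\Delta-u_j\le w_j$ by \eqref{eq:true} and \eqref{eq:tri}. In both cases, $\mathbb E Z_j\le2w_j/\Delta$. Hence,
\[
\mathbb E\sum_jZ_j\le\frac{2\wt(e)}\Delta<\frac{d^*}\Delta\le h_b+1,
\]
and \eqref{eq:ee} holds for some $\tau$.
\end{IEEEproof}

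\begin{lemma}[Correct Word has Smallest Metric]\label{lem:sel}
Every $\vv'\in\RS_{h_b}$ with $\vv'\neq\vv$ satisfies $\sum_jm_j(v'_j)>\sum_jm_j(v_j)$.
\end{lemma}
\begin{IEEEproof}
The two words differ in at least $h_b+1$ positions. By \eqref{eq:tri}, their two metrics add up to at least $(h_b+1)\Delta\ge d^*>2\wt(e)$. By \eqref{eq:true}, the metric of $\vv$ is at most $\wt(e)$.
\end{IEEEproof}

\begin{theorem}[Decoding with Algorithm~\ref{alg:dec}]\label{thm:dec}
Algorithm~\ref{alg:dec} returns $c$ if $2\wt(e)<d^*$. For the codes of Theorem~\ref{thm:main}, it corrects every pattern of fewer than $d/2$ errors in time $n^{O(1/\varepsilon^2)}$.
\end{theorem}
\begin{IEEEproof}
If $h_b=N$, then $\vv_b(c)=\mathbf 0$. Otherwise, Lemmas~\ref{lem:cand} and~\ref{lem:sel} apply. By induction, all levels are decoded correctly. At the end, $X_j$ is a coset of $\Ic_B=\{0\}$ which contains $c_j$.

Each level lists at most $q^L$ polynomials per stream and calls the Reed--Solomon decoder at most $L+1$ times. The time bound follows from Lemma~\ref{lem:par}.
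\end{IEEEproof}

\section{Application to the $q$-ary Symmetric Channel}\label{sec:qsc}
The $q$-ary symmetric channel changes each symbol independently with probability $p$, where $0<p<1-1/q$, into a uniformly chosen other symbol. Its capacity is $1-H_q(p)$. The good sequence from Section~\ref{sec:inner} also achieves this capacity. Only the band heights have to be changed, to the two values of Forney's concatenation scheme \cite{For66b}.

\begin{theorem}[Capacity-Achieving CRCs]\label{thm:cap}
Fix $p$ and $0<\varepsilon<1-H_q(p)$. For every sufficiently large $n$, a polynomial $g$ with $g(0)\neq0$ and $\deg g\le(H_q(p)+\varepsilon)n$ can be constructed in deterministic polynomial time such that $\Pc(n,g)$ has a polynomial-time decoder with error probability $e^{-\Omega(n)}$ for every codeword.
\end{theorem}
\begin{IEEEproof}
Use the parameters \eqref{eq:par} and a good sequence, and write $H=H_q(p)$. Notice that $H+8/K<1$. Let $a$ be the smallest integer with $a\kappa/B\ge H+1/K$. Then
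\[
\frac aB<\Big(H+\frac2K\Big)\Big(1+\frac4K\Big)\le H+\frac6K<1,
\]
so $a\in[1,B-1]$. Put $h_b=N$ for $b\le a$ and $h_b=h=\lfloor N/K\rfloor$ for $b>a$. By Lemma~\ref{lem:par},
\[
\deg g\le NBr\,(H+7/K)\le(H+8/K)\,n\le(H+\varepsilon)\,n.
\]

All streams of a codeword lie in $\Ic_a$. The decoder first replaces each $y_j$ by a nearest word $\hat c_j\in\Ic_a$. For each $b>a$, it then decodes $(\beta_b^j\hat c_j(\xi_b))_j$ in $\RS_h$. If at most $h/2$ of the $\hat c_j$ are wrong, this yields $c_j(\xi_b)$ for all $j$ and all $b>a$. Together with $c_j(\xi_b)=0$ for $b\le a$, these values determine every stream.

We bound the probability that $\hat c_j\neq c_j$. A stream has $L$ or $L-1$ transmitted positions. Let $e'_j$ be $e_j$, completed by an independent noise symbol if its last position is missing. Then $e'_j$ is the channel noise of length $L$. Define $p'>p$ by $p'=H_q^{-1}(H+1/(2K))$. If $\hat c_j\ne c_j$, then $\wt(e_j-z)\le\wt(e_j)$ for some nonzero $z\in\Ic_a$. In this case, either $\wt(e'_j)>p'L-1$ or $\wt(e'_j-z)\le p'L$.

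The first event has probability $e^{-\Omega(L)}$ by Hoeffding's inequality. By the symmetry of the channel, the probability of the second event depends only on $\wt(z)$. Hence, \eqref{eq:spec} and \eqref{eq:ball} give
\begin{align*}
&\sum_{z\in\Ic_a\setminus\{0\}}\Pr[\wt(e'_j-z)\le p'L]\\
&\qquad\le q^{-a\kappa r}\sum_{z\in\Fq^L}\Pr[\wt(e'_j-z)\le p'L]\\
&\qquad\le q^{-La\kappa/B}\,q^{LH_q(p')}\le q^{-L/(2K)}.
\end{align*}
Thus, each stream is wrong with probability at most $e^{-\gamma L}$, for a constant $\gamma>0$, and the streams are independent. A decoding error requires at least $(h+1)/2>N/(2K)$ wrong streams. This has probability at most $2^Ne^{-\gamma LN/(2K)}$, which is $e^{-\Omega(n)}$ since $NL\ge n$ and $L\to\infty$.
\end{IEEEproof}

By Theorem~\ref{thm:dist} and Corollary~\ref{cor:inner}, these codes also have distance at least $H_q^{-1}(a\kappa/B)\,n/K\ge pn/K$.

\section{Application to Shift Register Sequences}\label{sec:lfsr}
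A monic polynomial $g=\sum_i\gamma_iD^i$ of degree $\rho$ defines a linear feedback shift register with $\rho$ cells. Its output $(\sigma_t)_{t\ge0}$ satisfies $\sum_i\gamma_i\sigma_{t+i}=0$ for all $t\geq0$. Sparse multiples of $g$ are linear relations among few output symbols, and Theorem~\ref{thm:main} excludes them.

\begin{corollary}[Independence in Every Window]
Load the register of the polynomial $g_d$ from Theorem~\ref{thm:main} with uniformly random symbols. Then any $d-1$ output symbols within a window of length $n$ are independent and uniform.
\end{corollary}
\begin{IEEEproof}
Since $g_d(0)\ne0$, the state transition is invertible, so the state is uniform at every time. It therefore suffices to consider the first window. A linear form $\sum_{t<n}c_t\sigma_t$ vanishes for all initial states if and only if $g_d$ divides $\sum_tc_tD^t$. No nonzero form with fewer than $d$ terms has this property. Hence, any $d-1$ symbols of the window are linearly independent functions of the uniform initial state.
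\end{IEEEproof}

In particular, for every $\eta>0$, an explicit register with at most $\eta n$ cells gives $\Omega(n)$-wise independence in every window of length $n$. A BCH polynomial of the same degree guarantees only the order $n/\log n$.

\section{Conclusion}\label{sec:concl}
We have given a deterministic polynomial-time construction of asymptotically good shortened cyclic codes over every fixed finite field.

First, we have chosen the roots of the generator polynomial as bands of Vandermonde rows across interleaved streams. With inner codes of logarithmic length, the codes approach the Blokh--Zyablov bound for all rates and all large lengths. Good codes also arise from cyclic codes by shortening to a polylogarithmic fraction of their length. Second, we have decoded the banded codes up to half their designed distance in polynomial time. Finally, we have applied the construction to achieve the capacity of the $q$-ary symmetric channel and to obtain shift registers with highly independent outputs.

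The exponent of the running time grows as the gap to the Blokh--Zyablov bound shrinks. It remains to remove this dependence and to reduce the shortening in Theorem~\ref{thm:parent} to a constant factor.

\end{document}
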